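\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}
\title{A Constant Spectral Gap Does Not Help 3-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear-sized independent sets can be found in polynomial time in regular $3$-colorable graphs whose second eigenvalue $\lambda_2$ is a sufficiently small constant. We show that a larger absolute constant already captures the worst case. For every $\eps>0$, we give a polynomial-time reduction from arbitrary $3$-colorable graphs to regular $3$-colorable graphs with $\lambda_2\le \frac{1}{\sqrt2}+\eps$ that loses nothing in the density of the independent set found. Together with the recent hardness theorem for general $3$-colorable graphs~\cite{OpenAI26}, this shows that finding a linear-sized independent set in such expanders is NP-hard. Assuming that a certain random constraint satisfaction problem is hard to refute, we obtain hardness for $\lambda_2\le\frac12+\eps$.

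The proofs use sums modulo $3$ of many colors of an unknown coloring. Any one summand suffices to carry a copy of the input graph, so all the others can be resampled at once.
\end{abstract}

\section{Introduction}

How few colors can an efficient algorithm use on a $3$-colorable graph? Work going back to Wigderson~\cite{Wig83} and Karger, Motwani and Sudan~\cite{KMS98} has recently reached $O(n^{0.1537})$ colors~\cite{BHL26,DKYY26}. Deguchi, Kawarabayashi, Yoneda and Yoneda conjecture that $O(n^{\gamma})$ colors are achievable in polynomial time for every $\gamma>0$~\cite[Conjecture 47]{DKYY26}. In the other direction, recent preprints prove that it is NP-hard to use any constant number of colors~\cite{FMW26,OpenAI26}, and even to find an independent set of linear size~\cite{OpenAI26}.

Much more is possible on expanders. Write $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$ for the eigenvalues of the random walk matrix of a regular graph. Earlier spectral algorithms~\cite{AK97,AG11,DF16} need control of the negative eigenvalues. Bafna, Hsieh and Kothari~\cite{BHK25} removed this requirement: they find an independent set of size $10^{-4}n$ in any regular $3$-colorable graph with $\lambda_2\le10^{-4}$. Buhai, Hua, Steurer and V\'ari-Kakas~\cite{BHSV25} obtained tight guarantees in the limit $\lambda_2\to0$. Hsieh~\cite{Hsi25} showed how to color $(\frac12-\eps)n$ vertices in time $n^{O(r/\eps^2)}$ when at most $r$ eigenvalues exceed $\eps/100$.

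One motivation given in~\cite{BHK25,Hsi25} is the precedent of Unique Games, where an algorithm for expanders~\cite{AKKSTV08} led to a subexponential-time algorithm for all instances~\cite{ABS15}. For Unique Games, \emph{every} constant spectral gap is enough once the instance is close enough to satisfiable. The same is true for graphs with an independent set of size $(\frac12-\delta)n$, where a gap of $40\delta$ suffices for small $\delta$~\cite{BHK25}. The algorithms above for $3$-coloring, however, need eigenvalues near $0$ even when the graph is exactly $3$-colorable. Is every constant spectral gap enough for $3$-coloring too?

The hardness results of~\cite{BHK25,BHSV25} do not answer this question. Those of~\cite{BHK25} need at least four colors. The almost $3$-colorable instances of~\cite{BHSV25} are hard to color beyond a certain fraction of the vertices, but linear-sized independent sets are easy to find in them.

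\subsection{Our results}

We show that the answer is negative. At an explicit constant gap, finding large independent sets in $3$-colorable expanders is as hard as in arbitrary $3$-colorable graphs.

\paragraph{From the worst case to expanders.}
Our first result is an unconditional reduction.

\begin{mtheorem}\label{thm:main}
Let $\eps\in(0,1)$. There is a deterministic polynomial-time algorithm that, given a graph $G$ on $N$ vertices, outputs a simple regular graph $H$ on $O_\eps(N^{2\lceil1/\eps\rceil})$ vertices and a partition of $V(H)$ such that:
\begin{enumerate}
\item $\lambda_2(H)\le\frac1{\sqrt2}+\eps$;
\item every part induces a copy of $G$;
\item if $G$ is $3$-colorable, then $H$ has a proper $3$-coloring with equal color classes.
\end{enumerate}
\end{mtheorem}

An independent set of density $\delta$ in $H$ has density at least $\delta$ in one of the copies of $G$. This has two consequences.

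\begin{corollary}\label{cor:np}
For all $\eps>0$ and $\delta\in(0,\frac13)$, given an $n$-vertex regular graph with $\lambda_2\le\frac1{\sqrt2}+\eps$, it is NP-hard to distinguish the case that it is $3$-colorable from the case that it has no independent set of size $\delta n$.
\end{corollary}

\begin{corollary}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item For every $\gamma>0$, $3$-colorable graphs can be colored with $O(n^\gamma)$ colors in polynomial time.
\item For every $\gamma>0$, an independent set of size $\Omega(n^{1-\gamma})$ can be found in polynomial time in regular $3$-colorable graphs with $\lambda_2\le0.71$.
\end{enumerate}
\end{corollary}

Corollary~\ref{cor:np} uses the theorem of~\cite{OpenAI26}, stated below as Fact~\ref{fact:hard}. It shows that, unless $\mathrm{P}=\mathrm{NP}$, the eigenvalue threshold in~\cite{Hsi25} cannot be raised to $0.71$. This holds even for $r=1$, for exactly $3$-colorable graphs, and with any positive constant in place of $\frac12-\eps$. Corollary~\ref{cor:equiv} shows that the conjecture of~\cite{DKYY26} is equivalent to a statement about expanders.

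\paragraph{Second eigenvalue $1/2$.}
We can lower the eigenvalue by also using a random constraint satisfaction problem. A \emph{no-rainbow instance} has variables $s_1,\dots,s_M\in\Z_3$ and a list of constraints. A constraint consists of distinct indices $i_1,\dots,i_4$ and shifts $b_1,\dots,b_4\in\Z_3$. It is satisfied if the four elements $s_{i_\ell}+b_\ell$ take at most two distinct values. In a \emph{random} instance, the constraints are independent and uniform. A circuit \emph{$\beta$-refutes} random instances of a given size if:
\begin{itemize}
\item it outputs $0$ on every instance in which some assignment satisfies at least a $1-\beta$ fraction of the constraints, and
\item it outputs $1$ on a random instance with probability at least $\frac12$.
\end{itemize}
A graph is \emph{$\beta$-almost $3$-colorable} if it can be made $3$-colorable by deleting at most a $\beta$ fraction of its vertices.

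\begin{mtheorem}\label{thm:half}
Let $\eps\in(0,1)$, $\delta\in(0,\frac13)$, $\eta\in(0,\frac12)$ and $\beta\in[0,\frac13]$. Suppose that a polynomial-time algorithm finds an independent set of size at least $\delta n$ in every $n$-vertex regular $\beta$-almost $3$-colorable graph with $\lambda_2\le\frac12+\eps$. Then, for infinitely many $M$, circuits of size polynomial in $M$ can $\beta$-refute random no-rainbow instances with $M$ variables and $\lceil M^{1+\eta}\rceil$ constraints.
\end{mtheorem}

The case $\beta=0$ concerns exactly $3$-colorable graphs. The assumption that no such circuits exist, for some $\eta>0$, is a nonuniform hypothesis of the type introduced by Feige~\cite{Fei02} and extended by Barak, Kindler and Steurer~\cite{BKS13}. The evidence for it is that our predicate supports a pairwise uniform distribution, namely the uniform distribution on the $18$ words that use two symbols twice each. For such predicates, Sum-of-Squares refutations need degree $\widetilde\Omega(M^{1-2\eta})$, even when $\beta=0$~\cite{KMOW17}.

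These results do not give a new algorithm for general graphs, and they do not determine the exact value of $\lambda_2$ at which the problem becomes hard. In particular, we do not know whether $\frac12$ is optimal.

\subsection{Brief overview}

With more colors available, one can join two hard instances by an expander and give them disjoint palettes, which is the idea behind the hardness result of~\cite{BHK25}. With three colors, one of the two palettes has a single color, and its side is a visible independent set. We therefore have to add edges that respect an \emph{unknown} coloring $c:V(G)\to\Z_3$, while placing every new vertex in a copy of $G$.

The first task alone is easy. Two vertices always leave a color free, so any two can be given a new common neighbor. Doing this for all pairs gives an expander, but the new vertices form a large independent set.

To repair this, we take as vertices the tuples $z\in V(G)^j$, with color $c(z_1)+\dots+c(z_j)$. Varying any one coordinate traces out a properly colored copy of $G$, as in the standard coloring of a Cartesian power~\cite{Sab57}. We give two tuples a common neighbor whenever they agree in some coordinate, say with value $v$. The free color can be taken to be $c(v)$ plus an offset that does not depend on $v$. So, as $v$ varies, the new vertices also form a properly colored copy of $G$. Two steps of the random walk either return to the starting tuple or resample all but one random coordinate, each with probability $\frac12$. This gives $\lambda_2^2\approx\frac12+\frac1{2j}$.

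The term $\frac12$ comes from each new vertex having two neighbors. For Theorem~\ref{thm:half} we give it four, which changes this term to $\frac14$. Four vertices need not leave a color free, and the requirement that they do is a no-rainbow constraint. The uniform shifts in a random constraint hide the contribution of $c$, so the resulting graph can be sampled without knowing $c$. A coloring whose eigenvalue $-\frac12$ lies in the bulk of the spectrum is also the basis of the quiet planting of Bandeira, Banks, Kunisky, Moore and Wein~\cite{BBKMW21}. Their regular graphs have bounded degree, so linear-sized independent sets are easy to find in them.

\section{Preliminaries}

All constant parameters are rational, $\|\cdot\|$ is the Euclidean or operator norm, and $\lambda_2(H)$ refers to the random walk matrix of $H$. Throughout, $G$ is a graph on a vertex set $V$ of size $N$. For $c:V\to\Z_3$ and a tuple $z$ of vertices, we write $c(z)=\sum_k c(z_k)$. For $w\in V^{j-1}$, $v\in V$ and $k\in[j]$, the tuple $w\oplus_k v\in V^j$ is obtained by inserting $v$ into $w$ at position $k$.

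We use two external results.

\begin{fact}[\cite{OpenAI26}]\label{fact:hard}
For every fixed $\delta\in(0,\frac13)$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every independent set contains less than a $\delta$ fraction of the vertices.
\end{fact}

\begin{fact}[Matrix Chernoff bound~\cite{Tro12}]\label{fact:chernoff}
Let $Z_1,\dots,Z_m$ be independent random positive semidefinite $q\times q$ matrices with $\|Z_e\|\le R$. If $\mu\ge\|\sum_e\E Z_e\|$ and $\theta\in(0,1]$, then
\[
\Pr\Big[\Big\|\sum_e Z_e\Big\|\ge(1+\theta)\mu\Big]\le q\exp\Big(-\frac{\theta^2\mu}{3R}\Big).
\]
\end{fact}

\subsection{Keeping one coordinate}

The following standard inequality says that a random coordinate of a tuple carries little of the variance of any function.

\begin{lemma}\label{lem:coord}
Let $X=\Omega\times V^j$ for a finite set $\Omega$. Let $\Pi_k$ replace a function on $X$ by its average on each of the sets $\{z_k=v\}$, $v\in V$. If $f\in\R^X$ has sum zero, then $\sum_{k=1}^j\|\Pi_kf\|^2\le\|f\|^2$.
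\end{lemma}
\begin{proof}
Let $U_k$ be the space of functions that have sum zero and depend only on $z_k$. These spaces are mutually orthogonal, because the coordinates of a uniform point of $X$ are independent. The function $\Pi_kf$ is the orthogonal projection of $f$ onto $U_k$, so the claim is Bessel's inequality.
\end{proof}

\subsection{From bipartite graphs to regular expanders}

Both reductions build an unbalanced bipartite graph and then insert copies of $G$. We treat the second step here. We identify a bipartite graph with its biadjacency matrix.

\begin{definition}\label{def:scaffold}
A \emph{$(t,\theta,\lambda)$-scaffold} is a simple bipartite graph $B\in\{0,1\}^{X\times Y}$ with sides
\[
X=P\times V\times\Z_3,\qquad Y=Q\times V\times\Z_3,
\]
where $P$ and $Q$ are disjoint nonempty sets, that has the following properties. Here $D$ denotes the maximum degree on $X$.
\begin{enumerate}
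\item Adding $1$ to the last coordinate of every vertex is an automorphism of $B$.
\item Every vertex of $Y$ has degree $t$, and every vertex of $X$ has degree at least $(1-\theta)D$.
\item $\|B^\top f\|^2\le\lambda^2tD\|f\|^2$ for every $f\in\R^X$ with sum zero.
\end{enumerate}
A map $c:V\to\Z_3$ \emph{extends to $B$ with error $\beta$} if there are $Q'\subseteq Q$ with $|Q'|\ge(1-\beta)|Q|$ and $g:P\cup Q'\to\Z_3$ such that
\begin{equation}\label{eq:color}
(p,v,a)\longmapsto g(p)+c(v)+a
\end{equation}
properly colors the subgraph of $B$ induced on $(P\cup Q')\times V\times\Z_3$.
\end{definition}

\begin{lemma}\label{lem:regular}
Let $0<\theta\le1/t$ be a constant. Given $G$ and a $(t,\theta,\lambda)$-scaffold $B$, one can construct in polynomial time a simple regular graph $H=H(B,G)$ on at most $8|X|DN/\theta$ vertices such that:
\begin{enumerate}
\item $\lambda_2(H)\le\lambda+2\theta$;
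\item $V(H)$ is explicitly partitioned into sets that each induce a copy of $G$;
\item if a proper $3$-coloring of $G$ extends to $B$ with error $\beta$, then $H$ is $\beta$-almost $3$-colorable, with equal color classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=2\lceil N/\theta\rceil$, so that $u$ is even and $2N\le\theta u\le 4N$. The degree of $H$ will be $d=tDu+2N$. Replace each vertex of $X$ by a cloud of $Du$ vertices, and each vertex of $Y$ by a cloud of $tu$ vertices. Since $t|Y|\le D|X|$, there are at most $2|X|Du\le8|X|DN/\theta$ vertices. Number the vertices of each cloud and group them into consecutive pairs. There are three kinds of edges.
\begin{itemize}
\item \emph{Scaffold edges.} Join two clouds completely if they are adjacent in $B$. This contributes $tu\deg_B(x)$ to the degrees in the cloud of $x\in X$, and $tDu$ to the degrees in the cloud of $y\in Y$.

\item \emph{Instance edges.} For all $p\in P\cup Q$, $a\in\Z_3$ and $vv'\in E(G)$, join the $\ell$-th pair in the cloud of $(p,v,a)$ completely to the $\ell$-th pair in the cloud of $(p,v',a)$, for every $\ell$. This contributes $2\deg_G(v)<2N$ to the degrees in the cloud of $(p,v,a)$.

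\item \emph{Padding edges.} The degrees in the cloud of $(p,v,a)$ now fall short of $d$ by an even number $r\ge0$. By property~1 of a scaffold, $r$ does not depend on $a$. If $p\in Q$, then $r\le2N\le 2tu$. If $p\in P$, then $r\le\theta tDu+2N\le2Du$. In both cases $r/2$ is at most the size of the cloud. Place an $(r/2)$-regular bipartite graph between each two of the three clouds $(p,v,0)$, $(p,v,1)$, $(p,v,2)$.
\end{itemize}
Different kinds of edges join different pairs of clouds, so $H$ is simple and $d$-regular.

Let $A_1$ be the adjacency matrix of the scaffold edges, and $A_2$ that of all other edges. The matrix $A_1$ annihilates every function that sums to zero on each cloud. Its nonzero eigenvalues are therefore $\pm\sqrt{Du\cdot tu}\,\sigma$, where $\sigma$ ranges over the nonzero singular values of $B$. By property~3 and the Courant--Fischer theorem, the second singular value of $B$ is at most $\lambda\sqrt{tD}$. So the second eigenvalue of $A_1$ is at most $\lambda tDu$. The row sums of $A_2$, and hence its norm, are at most $\theta tDu+2N\le2\theta tDu$. By Weyl's inequality,
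\[
\lambda_2(H)\le\frac{(\lambda+2\theta)tDu}{d}\le\lambda+2\theta.
\]

For the second claim, fix $p$, $a$ and a position in the cloud, and let $v$ range over $V$. The resulting $N$ vertices induce a copy of $G$, and these sets partition $V(H)$.

For the third claim, delete the clouds with $p\in Q\setminus Q'$. They contain at most a $\beta$ fraction of the vertices. Color each remaining cloud by~\eqref{eq:color}. Scaffold edges are properly colored by assumption. The ends of an instance edge have the same $p$ and $a$, and $c(v)\ne c(v')$. The ends of a padding edge have the same $p$ and $v$, and different $a$. Finally, for each $(p,v)$ the three clouds have equal sizes and distinct colors, so the color classes are equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: from the worst case to expanders}

We construct a scaffold to which every map $c$ extends. It does not depend on the edges of $G$.

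\begin{lemma}\label{lem:two}
For every fixed $j\ge2$, one can construct in time polynomial in $N$ a $(2,0,\lambda)$-scaffold with
\[
\lambda^2=\frac12+\frac1{2j},\qquad |X|=3N^j,\qquad D\le6jN^{j-1},
\]
to which every $c:V\to\Z_3$ extends with error $0$.
\end{lemma}

\begin{proof}
Let $X=V^j\times\Z_3$, viewed as $P\times V\times\Z_3$ with $P=V^{j-1}$. Let
\[
Q=\big\{(k,w,w',b)\in[j]\times V^{j-1}\times V^{j-1}\times\Z_3:\ (w,0)\ne(w',b)\big\}.
\]
Join the vertex $((k,w,w',b),v,a)\in Y$ to the two distinct vertices
\[
(w\oplus_kv,\ a)\qquad\text{and}\qquad(w'\oplus_kv,\ a+b).
\]
Adding $1$ to all last coordinates preserves these edges.

\paragraph{Colorings extend.}
Set $g(p)=c(p)$ for $p\in P$, so that $(z,a)\in X$ has color $c(z)+a$. The two neighbors above then have colors
\[
c(w)+c(v)+a\qquad\text{and}\qquad \big(c(w')+b\big)+c(v)+a.
\]
Let $g(k,w,w',b)$ be any element of $\Z_3\setminus\{c(w),\,c(w')+b\}$. Then~\eqref{eq:color} is a proper coloring of $B$.

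\paragraph{Expansion.}
Let $X_{k,v}=\{(z,a)\in X:z_k=v\}$, which has size $K=3N^{j-1}$. For fixed $k$ and $v$, the vertices $((k,w,w',b),v,a)$ correspond, through their neighbors, bijectively to the ordered pairs of distinct elements of $X_{k,v}$. Each $x\in X$ lies in exactly $j$ of the sets $X_{k,v}$, so it has degree $D=2j(K-1)$. For $f\in\R^X$ with sum zero,
\begin{align*}
\|B^\top f\|^2
&=\sum_{k,v}\ \sum_{\substack{x,x'\in X_{k,v}\\ x\ne x'}}\big(f(x)+f(x')\big)^2\\
&=\sum_{k,v}\bigg(2(K-2)\sum_{x\in X_{k,v}}f(x)^2+2\Big(\sum_{x\in X_{k,v}}f(x)\Big)^2\bigg)\\
&=2j(K-2)\|f\|^2+2K\sum_{k}\|\Pi_kf\|^2\\
&\le\big(2j(K-2)+2K\big)\|f\|^2,
\end{align*}
where the last step is Lemma~\ref{lem:coord}. Finally,
\[
2j(K-2)+2K\le2(j+1)(K-1)=\Big(\frac12+\frac1{2j}\Big)\cdot2D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j=\lceil1/\eps\rceil\ge2$ and $\theta=\eps/4$. The scaffold of Lemma~\ref{lem:two} is in particular a $(2,\theta,\lambda)$-scaffold, with
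\[
\lambda=\frac1{\sqrt2}\sqrt{1+\frac1j}\le\frac1{\sqrt2}+\frac{\eps}{2}.
\]
Lemma~\ref{lem:regular} gives a graph $H$ on $O_\eps(N^{2j})$ vertices with $\lambda_2(H)\le\frac1{\sqrt2}+\eps$, partitioned into induced copies of $G$. Any proper $3$-coloring of $G$ extends with error $0$, which gives the required coloring of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
Apply Theorem~\ref{thm:main} to the instances of Fact~\ref{fact:hard}. If $G$ is $3$-colorable, so is $H$. If every independent set of $G$ has density less than $\delta$, then summing over the copies of $G$ shows the same for $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The first statement implies the second by taking the largest color class. For the converse, fix $\eps=0.002$, so that $\frac1{\sqrt2}+\eps<0.71$. Then $H$ has $n=O(N^{C})$ vertices for an absolute constant $C$. An independent set of density $\Omega(n^{-\gamma})$ in $H$ yields one of density $\Omega(N^{-C\gamma})$ in $G$. Give this set a new color, delete it from $G$, and repeat. This uses $O(N^{C\gamma}\log N)$ colors, and $\gamma>0$ is arbitrary.
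\end{proof}

\section{Proof of Theorem~\ref{thm:half}: second eigenvalue $1/2$}

Fix the constants $\theta=\eps/4$, $j=\lceil3/\theta\rceil$ and $\kappa=\lceil2j/\eta\rceil$. Given $M$, let
\[
m=\lceil M^{1+\eta}\rceil,\qquad N=\lfloor M^{1/\kappa}\rfloor,\qquad V=[N].
\]
A \emph{decorated instance} $J$ is a no-rainbow instance with $M$ variables and $m$ constraints, in which each constraint $e$ carries extra data. Besides its indices $i_{e,\ell}$ and shifts $b_{e,\ell}$, it has a position $k_e\in[j]$ and tuples $w_{e,\ell}\in V^{j-1}$, for $\ell\in[4]$.

We define a bipartite graph $B_J$ with sides
\[
X=[M]\times V^j\times\Z_3,\qquad Y=[m]\times V\times\Z_3,
\]
so that $P=[M]\times V^{j-1}$ and $Q=[m]$. The vertex $(e,v,a)\in Y$ is joined to the four distinct vertices
\begin{equation}\label{eq:nbrs}
x_\ell=\big(i_{e,\ell},\ w_{e,\ell}\oplus_{k_e}v,\ a+b_{e,\ell}\big),\qquad\ell\in[4].
\end{equation}
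Call $J$ \emph{good} if $B_J$ is a $(4,\theta,\frac{1+\theta}2)$-scaffold. This can be decided in time polynomial in $M$, since property~3 asks whether an explicit rational matrix is positive semidefinite.

\begin{lemma}\label{lem:four}
A uniformly random decorated instance is good with probability $1-o(1)$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Property~1 always holds, and all degrees on $Y$ equal $4$. The size of $X$ is polynomial in $M$. The average degree on $X$ is always
\[
\bar D=\frac{4|Y|}{|X|}=\frac{4m}{MN^{j-1}}\ge4M^{\eta/2},
\]
and $D\ge\bar D$.

\paragraph{Degrees.}
Fix $x=(i,z,a)\in X$. Constraint $e$ gives $x$ a neighbor exactly when, for some $\ell$, we have $i_{e,\ell}=i$ and $w_{e,\ell}$ equals $z$ with coordinate $k_e$ deleted. The indices of a constraint are distinct, so $\ell$ is then unique, and the only such neighbor is $(e,z_{k_e},a-b_{e,\ell})$. Thus $\deg(x)$ is binomial with mean $\bar D$. By the Chernoff bound and a union bound, with probability $1-o(1)$ all degrees lie in $[(1-\frac\theta2)\bar D,(1+\frac\theta2)\bar D]$. In that case they are all at least $(1-\theta)D$.

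\paragraph{Expansion in expectation.}
Fix $f\in\R^X$ with sum zero. Let $x_1,\dots,x_4$ be as in~\eqref{eq:nbrs} for a random decorated constraint and uniform $v$ and $a$. Then
\[
\E\|B_J^\top f\|^2=|Y|\cdot\E\Big(\sum_{\ell=1}^4 f(x_\ell)\Big)^2.
\]
Each $x_\ell$ is uniform on $X$, so $\E f(x_\ell)^2=\|f\|^2/|X|$. For the cross terms, let $F_k(i,v)$ be the average of $f$ on $\{(i,z,a):z_k=v\}$. Given the position $k$, the vertex $v$ and the four indices, the vertices $x_\ell$ are independent and uniform on the corresponding sets. So, for $\ell\ne\ell'$,
\begin{align*}
\E f(x_\ell)f(x_{\ell'})
&=\E_{k,v}\ \E_{i\ne i'}F_k(i,v)F_k(i',v)
\le\E_{k,v}\Big(\E_iF_k(i,v)\Big)^2\\
&=\E_k\frac{\|\Pi_kf\|^2}{|X|}\le\frac{\|f\|^2}{j|X|}.
\end{align*}
The first inequality uses the identity $\E_{i\ne i'}F(i)F(i')=(\E F)^2-\mathrm{Var}(F)/(M-1)$, and the second is Lemma~\ref{lem:coord}. Adding the $4$ diagonal terms and the $12$ cross terms gives
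\begin{equation}\label{eq:mean}
\E\|B_J^\top f\|^2\le\frac{|Y|}{|X|}\Big(4+\frac{12}j\Big)\|f\|^2=\Big(1+\frac3j\Big)\bar D\|f\|^2\le(1+\theta)\bar D\|f\|^2.
\end{equation}

\paragraph{Concentration.}
Write $B_JB_J^\top=\sum_eW_e$, where $W_e=\sum_{v,a}\one_{\Gamma(e,v,a)}\one_{\Gamma(e,v,a)}^\top$ and $\Gamma(y)$ is the neighborhood of $y$. The matrices $W_e$ are independent and positive semidefinite. As shown above, each $x$ receives at most one neighbor from $e$. So for fixed $e$ the sets $\Gamma(e,v,a)$ are disjoint, and $\|W_e\|=4$.

Let $\Pi$ be the orthogonal projection onto the functions with sum zero. By~\eqref{eq:mean}, Fact~\ref{fact:chernoff} applies to $Z_e=\Pi W_e\Pi$ with $R=4$ and $\mu=(1+\theta)\bar D$. Except with probability $|X|\exp(-\theta^2\bar D/12)=o(1)$, every $f$ with sum zero therefore satisfies
\[
\|B_J^\top f\|^2\le(1+\theta)^2\bar D\|f\|^2\le\Big(\frac{1+\theta}2\Big)^2\cdot4D\|f\|^2.\qedhere
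\]
\end{proof}

Next we show how to absorb a coloring into the shifts. Let $I$ be a no-rainbow instance with shifts $b_{e,\ell}$, let $\rho=(k_e,w_{e,\ell})_{e,\ell}$ be a choice of decorations, and let $c:V\to\Z_3$. Define $J(I,\rho,c)$ to be the decorated instance with the indices of $I$, the decorations $\rho$, and the shifts $b_{e,\ell}-c(w_{e,\ell})$.

\begin{lemma}\label{lem:mask}
Fix $c:V\to\Z_3$, and write $J=J(I,\rho,c)$.
\begin{enumerate}
\item If $I$ and $\rho$ are independent and uniform, then $J$ is uniform.
\item If some assignment satisfies at least a $1-\beta$ fraction of the constraints of $I$, then for every $\rho$ the map $c$ extends to $B_J$ with error $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $(I,\rho)\mapsto J$ is a bijection. For the second, let $s$ be the assignment, and let $Q'$ be the set of constraints that it satisfies. Set $g(i,w)=s_i+c(w)$ on $P$, so that $(i,z,a)\in X$ has color $s_i+c(z)+a$. The $\ell$-th neighbor of $(e,v,a)$ then has color
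\[
s_{i_{e,\ell}}+c(w_{e,\ell})+c(v)+a+b_{e,\ell}-c(w_{e,\ell})
=\big(s_{i_{e,\ell}}+b_{e,\ell}\big)+c(v)+a.
\]
For $e\in Q'$, some element of $\Z_3$ differs from all four values $s_{i_{e,\ell}}+b_{e,\ell}$. Taking $g(e)$ to be this element makes~\eqref{eq:color} proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\mathcal A$ be the assumed algorithm, stopped after its polynomial time bound on all inputs. For a good $J$ and any graph $G$ on $[N]$, the graph $H(B_J,G)$ of Lemma~\ref{lem:regular} is regular, has size polynomial in $M$, and satisfies
\[
\lambda_2\le\frac{1+\theta}2+2\theta\le\frac12+\eps.
\]
Say that $\mathcal A$ \emph{succeeds} if it outputs an independent set of density at least $\delta$, which can be checked in polynomial time. Let $q_M(G)$ be the probability, over a uniform decorated instance $J$, that $J$ is good and $\mathcal A$ succeeds on $H(B_J,G)$. There are two cases.

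\paragraph{Case 1: for infinitely many $M$, some $3$-colorable $G$ on $[N]$ has $q_M(G)\le\frac14$.}
For such $M$ and $G$, fix a proper coloring $c$ of $G$. For each $\rho$, consider the following polynomial-size circuit, in which $G$, $c$ and $\rho$ are hardwired. On input $I$ it forms $J=J(I,\rho,c)$. It outputs $1$ if and only if $J$ is good and $\mathcal A$ does not succeed on $H(B_J,G)$.

Suppose that some assignment satisfies at least a $1-\beta$ fraction of the constraints of $I$. If $J$ is not good, the circuit outputs $0$. If $J$ is good, then $H(B_J,G)$ is $\beta$-almost $3$-colorable by Lemmas~\ref{lem:mask} and~\ref{lem:regular}. So $\mathcal A$ succeeds, and the circuit again outputs $0$. This holds for every $\rho$.

If instead $I$ and $\rho$ are uniform, then so is $J$. By Lemma~\ref{lem:four}, the circuit outputs $1$ with probability at least $1-o(1)-q_M(G)$, which is at least $\frac12$ for large $M$. Some fixed $\rho$ does at least as well, and its circuit $\beta$-refutes random instances.

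\paragraph{Case 2: for all large $M$, every $3$-colorable $G$ on $[N]$ has $q_M(G)>\frac14$.}
Given a large graph $G$ on $N$ vertices, set $M=N^\kappa$ and sample a uniform $J$. This does not require a coloring of $G$. Accept if $J$ is good and $\mathcal A$ succeeds on $H(B_J,G)$. A $3$-colorable graph is accepted with probability more than $\frac14$. A graph whose independent sets all have density less than $\delta$ is never accepted, because $H(B_J,G)$ is partitioned into copies of it. By Fact~\ref{fact:hard}, $\mathrm{NP}=\mathrm{RP}\subseteq\mathrm{P/poly}$.

In particular, there are polynomial-size circuits that output $1$ exactly on the instances in which no assignment satisfies a $1-\beta$ fraction of the constraints. A fixed assignment satisfies a random constraint with probability $\frac{45}{81}=\frac59$, whereas $1-\beta\ge\frac23$. By Hoeffding's inequality and a union bound, these circuits output $1$ on a random instance with probability at least $1-3^Me^{-2m/81}=1-o(1)$. So they $\beta$-refute random instances for all large $M$.
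\end{proof}

\begin{remark}
A scaffold of this kind with $t$ neighbors per vertex of $Y$ has second eigenvalue about $1/\sqrt t$. However, the evidence for hardness of refutation stops at $t=4$. Among $t\ge5$ symbols that take at most two values, at least $\frac25$ of the pairs are equal. Under a pairwise uniform distribution on $\Z_3^t$, only $\frac13$ of the pairs are equal in expectation. So the predicate with five or more variables supports no pairwise uniform distribution.
\end{remark}

\end{document}
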